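# An exact formula for the signal in stimulated photon-photon scattering of arbitrarily focused laser pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the photons emitted by the vacuum in a collision of three laser pulses. The available analytical formulas for this signal require weak focusing and many-cycle pulses. We remove both restrictions for a family of exact finite-energy solutions of Maxwell's equations with arbitrary frequencies, durations, focusing, polarizations, directions and offsets. The emission amplitude reduces to a double integral of an elementary function for Gaussian spectra, and to a single integral for Poisson spectra. In the latter case the total yield is also a single integral. For weak focusing we recover the formula of Berezin and Fedotov and find its complete first nonparaxial correction for long pulses. For the standard collision schemes this correction is given in closed form.

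## I. Introduction

Quantum fluctuations make the vacuum a nonlinear optical medium. For weak, slowly varying fields the nonlinearity is described by the leading term of the Heisenberg-Euler Lagrangian [1],

$$
\mathcal L=\kappa\,(4\mathfrak F^2+7\mathfrak G^2),\qquad \kappa=\frac{2\alpha^2}{45m^4}, \tag{1}
$$

where $\mathfrak F=(E^2-H^2)/2$ and $\mathfrak G=\mathbf E\cdot\mathbf H$. We use Heaviside units with $\hbar=c=1$ and the metric $(+,-,-,-)$. The scattering of real photons predicted by Eq. (1) has yet to be seen. A recent search bounds its cross section at $7\times10^4$ times the QED value [2].

In a three-pulse scheme, two pulses supply the incoming photons and the third stimulates one of the outgoing ones [3,4]. The fourth photon can then differ from all the lasers in direction and frequency [5]. Focused pulses were treated with paraxial Gaussian beams in Refs. [6,7], and planar arrangements were studied in Refs. [8,9]. Fields beyond the paraxial approximation have been handled numerically [10,11].

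The most general analytical result known to us is that of Berezin and Fedotov [12], who obtained the total yield for any resonant geometry and any polarizations. Their derivation uses paraxial fields, slowly varying envelopes, the infinite Rayleigh length approximation [7] and a saddle-point integration. They found that the signal is largest for the tightest focusing, where these approximations are least reliable. They also identified nonparaxial corrections as the main source of error, without calculating them.

Here we dispense with all four approximations. Our main results are the emission amplitudes (14) and (18) and the total yield (20), which are exact at first order in the interaction (1). We also obtain the first correction to the formula of Ref. [12]. It is given by Eq. (25) for a general scheme and by Eqs. (27) and (28) for the standard ones.

Section II introduces the emission amplitude and the pulse model. The exact formulas are derived in Sec. III. Section IV treats weak focusing and compares with earlier work, and Sec. V concludes. The appendices contain the expansion of the pulse fields and the Gaussian moments used in Sec. IV.

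## II. Formalism

### A. Emission amplitude

In the vacuum emission picture [13], the mean number of signal photons is

$$
N=\sum_{\boldsymbol\epsilon}\int d\Gamma_k\,|S|^2,\qquad d\Gamma_k=\frac{d^3k}{(2\pi)^3\,2\omega}. \tag{2}
$$

Here $S$ is the part of $\int d^4x\,\mathcal L$ linear in the signal field $(\mathbf e_4,\mathbf h_4)e^{ik\cdot x}$, with $\mathbf e_4=\omega\boldsymbol\epsilon^*$ and $\mathbf h_4=\mathbf k\times\boldsymbol\epsilon^*$.

For a superposition of four fields $(\mathbf e_i,\mathbf h_i)$, the term of Eq. (1) linear in each of them is

$$
\mathcal M=\kappa\big\{8(12)(34)+14[12][34]\big\}+(2\leftrightarrow3)+(2\leftrightarrow4), \tag{3}
$$

where $(ij)=\mathbf e_i\cdot\mathbf e_j-\mathbf h_i\cdot\mathbf h_j$ and $[ij]=\mathbf e_i\cdot\mathbf h_j+\mathbf h_i\cdot\mathbf e_j$. We write $\mathcal M=\mathbf P\cdot\mathbf e_4+\mathbf M\cdot\mathbf h_4$ and define the current

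$$
j^\mu=(\mathbf k\cdot\mathbf P,\ \omega\mathbf P-\mathbf k\times\mathbf M). \tag{4}
$$

Then $\mathcal M=\boldsymbol\epsilon^*\cdot\mathbf j$ and $k\cdot j=0$, so that $\sum_{\boldsymbol\epsilon}|\mathcal M|^2=-j\cdot j^*$.

### B. Exact pulse model

We use isodiffracting pulses of the complex-source type [14–16]. The positive-frequency part of pulse $l$ is

$$
(\mathbf E_l,\mathbf H_l)^{(+)}=\int d\Gamma_p\,(\mathbf e_l,\mathbf h_l)\,f_l(p^0)\,e^{-p\cdot(\zeta_l+ix)},\qquad
\zeta_l=R_l\,(1,\mathbf n_l)-ix_l, \tag{5}
$$

with

$$
\begin{aligned}
\mathbf e_l&=-\frac{1}{2\omega_l^2}\,\mathbf p\times\big(\mathbf p\times\boldsymbol\epsilon_l+p^0\,\mathbf n_l\times\boldsymbol\epsilon_l\big),\\
\mathbf h_l&=\frac{\mathbf p\times\mathbf e_l}{p^0}=\frac{1}{2\omega_l^2}\Big\{p^0\,\mathbf p\times\boldsymbol\epsilon_l-\mathbf p\times\big[\mathbf p\times(\mathbf n_l\times\boldsymbol\epsilon_l)\big]\Big\}.
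\end{aligned}\tag{6}
$$

The pulse has carrier frequency $\omega_l$, direction $\mathbf n_l$ and complex unit polarization $\boldsymbol\epsilon_l\perp\mathbf n_l$. The four-vector $x_l$ gives the time and place of its focus, and $R_l=\omega_lw_l^2/2\ge0$ is its Rayleigh length. Each plane wave in Eq. (5) solves Maxwell's equations, so the pulse does too.

We consider Gaussian and Poisson spectra,

$$
f_l=F_l\,e^{-\tau_l^2(p^0-\omega_l)^2/4}\qquad\text{or}\qquad f_l=F_l\,(p^0)^{s_l}e^{-\eta_lp^0}, \tag{7}
$$

with $\eta_l>0$ and integer $s_l\ge0$. The constant $F_l$ is fixed by the pulse energy $W_l$. For large $s_l$ the two spectra agree near their maximum if $\eta_l=s_l/\omega_l$ and $s_l=\omega_l^2\tau_l^2/2$.

When $\Delta_l=1/(\omega_lw_l)$ and $a_l=1/(\omega_l\tau_l)$ are small, Eq. (5) becomes the Gaussian pulse of Ref. [12], with waist $w_l$, duration $\tau_l$ and peak power $P_l\equiv\sqrt{2/\pi}\,W_l/\tau_l$. For $R_l=0$ it is a dipole pulse converging from all directions.

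Section III uses only the fact that $\mathbf e_l$ and $\mathbf h_l$ are polynomials in $p$. It therefore also covers radially polarized and vortex pulses with polynomial amplitudes.

## III. Exact formula for the signal

### A. Separation of channels

Substituting Eq. (5) into Eq. (1) gives terms in which zero to three laser photons are absorbed. Absorbing none violates energy conservation. Absorbing one or three requires four collinear momenta, and such configurations have zero phase-space volume.

For any number of pulses we are left with

$$
N=-\int d\Gamma_k\,J\cdot J^*,\qquad J=\tfrac12\sum_{l,l',l''}J_{ll'}^{\,l''},
$$

where the lower indices label the absorbed photons. A typical term is

$$
\begin{aligned}
J_{12}^{\,3}(k)&=\int d\Pi\ j\,f_1f_2f_3^*\ e^{-p_1\cdot\zeta_1-p_2\cdot\zeta_2-p_3\cdot\zeta_3^*},\\
d\Pi&=d\Gamma_{p_1}d\Gamma_{p_2}d\Gamma_{p_3}\,(2\pi)^4\delta^4(p_1+p_2-p_3-k),
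\end{aligned}\tag{8}
$$

where $j$ is built from $(\mathbf e_1,\mathbf h_1)$, $(\mathbf e_2,\mathbf h_2)$ and $(\mathbf e_3^*,\mathbf h_3^*)$.

The stimulated signal is $J_{12}^{\,3}$, and we denote its yield by $N_s$. The two-pulse and self-emission terms follow by letting indices coincide. In the rest of this section $\zeta_3$ stands for the conjugated vector.

The current $j$ is a polynomial in the $p_l$. It can be taken outside the integral as the differential operator

$$
\hat j=j\big(p_l^\mu\to-\partial/\partial\zeta_{l\mu}\big).
$$

All components of $\zeta_l$ are treated as independent complex variables and given their values after differentiation.

### B. Master integral

Let the real parts of the $\zeta_l$ be future timelike, and consider

$$
I(k;\zeta)=\int d\Pi\ e^{-p_1\cdot\zeta_1-p_2\cdot\zeta_2-p_3\cdot\zeta_3}. \tag{9}
$$

We represent the null momenta by two-component spinors,

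$$
k^\mu=\lambda^\dagger\sigma^\mu\lambda,\qquad p_3^\mu=\mu^\dagger\sigma^\mu\mu,\qquad p_{1,2}^\mu=\lambda_{1,2}^\dagger\sigma^\mu\lambda_{1,2},
$$

with $\sigma^\mu=(1,\boldsymbol\sigma)$. Then $k\cdot\zeta=\lambda^\dagger\hat\zeta\lambda$, where $\hat\zeta=\zeta^0-\boldsymbol\zeta\cdot\boldsymbol\sigma$ and $\det\hat\zeta=\zeta^2$. The Hermitian part of $\hat\zeta$ is positive exactly when $\operatorname{Re}\zeta$ is future timelike.

Momentum conservation is solved by a rotation of spinors known from the theory of scattering amplitudes [17]:

$$
\lambda_1=\sqrt u\,\lambda+\sqrt{\bar u}\,e^{i\phi}\mu,\qquad
\lambda_2=\sqrt{\bar u}\,\lambda-\sqrt u\,e^{i\phi}\mu,\qquad \bar u=1-u. \tag{10}
$$

In the center-of-mass frame we may take $\lambda\propto(1,0)$ and $\mu\propto(0,1)$. The vector $\mathbf p_1$ then has azimuth $\phi$, and the cosine of its polar angle is $2u-1$. Hence the two-body phase space of $p_1$ and $p_2$ is $du\,d\phi/(16\pi^2)$.

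The angle $\phi$ supplies the phase of $\mu$, on which $p_3$ does not depend. Since $|\mu|^2=p_3^0$, we have $d\Gamma_{p_3}\,d\phi/2\pi=d^4\mu/(4\pi^4)$, with $\mu$ ranging over all of $\mathbb C^2$.

At fixed scattering angle the remaining integral is therefore Gaussian. With $d=\zeta_1-\zeta_2$ and $b=\bar u\zeta_1+u\zeta_2+\zeta_3$,

$$
I=\frac1{32\pi^5}\int_0^1du\int d^4\mu\,
\exp\Big[-k\cdot(u\zeta_1+\bar u\zeta_2)-\sqrt{u\bar u}\,(\lambda^\dagger\hat d\mu+\mu^\dagger\hat d\lambda)-\mu^\dagger\hat b\mu\Big]. \tag{11}
$$

The integral over $\mu$ equals $(\pi^2/b^2)\exp(u\bar u\,\lambda^\dagger\hat d\hat b^{-1}\hat d\lambda)$. The Pauli algebra gives $b^2\,\hat d\hat b^{-1}\hat d=2(d\cdot b)\hat d-d^2\hat b$. Thus

$$
I(k;\zeta)=\frac1{32\pi^3}\int_0^1\frac{du}{b^2}\,e^{-k\cdot\zeta_s(u)}, \tag{12}
$$

$$
\zeta_s(u)=u\zeta_1+\bar u\zeta_2-u\bar u\,\frac{2(d\cdot b)\,d-d^2\,b}{b^2}. \tag{13}
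$$

The vector $\operatorname{Re}\zeta_s$ is again future timelike. Indeed, at $\mu=-\sqrt{u\bar u}\,\hat b^{-1}\hat d\lambda$ the exponent in Eq. (11) equals $-k\cdot\zeta_s$. The same exponent is $-\sum_lp_l\cdot\zeta_l$, whose real part is negative for every $\lambda\ne0$.

Equation (12) says that three complex-source pulses radiate a superposition of such pulses. The sources of the signal fill a curve running from $\zeta_2$ to $\zeta_1$.

### C. Spectral and angular distribution

The distribution of the signal photons is

$$
\frac{dN_s}{d\omega\,d\Omega}=-\frac{\omega}{16\pi^3}\,J_{12}^{\,3}\cdot J_{12}^{\,3*}.
$$

For Poisson spectra we absorb $\eta_l$ into $\zeta_l^0$, which makes $\operatorname{Re}\zeta_l$ timelike. Equations (8) and (12) then give

$$
\boxed{\,J_{12}^{\,3}=\frac1{32\pi^3}\int_0^1du\ \hat{\mathcal D}\,\frac{e^{-k\cdot\zeta_s(u)}}{b^2},\qquad
\hat{\mathcal D}=F_1F_2F_3^*\,\hat j\prod_{l=1}^3\Big(-\frac{\partial}{\partial\zeta_l^0}\Big)^{s_l}.\,} \tag{14}
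$$

For Gaussian spectra we use, with any $\eta>0$,

$$
e^{-\tau_l^2(p^0-\omega_l)^2/4}=\int_{\eta-i\infty}^{\eta+i\infty}\frac{d\xi_l}{i\sqrt\pi\,\tau_l}\,e^{\xi_l^2/\tau_l^2+\omega_l\xi_l-p^0\xi_l}. \tag{15}
$$

This shifts $\zeta_l\to\zeta_l+\xi_le$ in Eq. (12), where $e=(1,\mathbf 0)$. The resulting multiple integral converges absolutely, so its order may be changed. The convergence is locally uniform in $\zeta$, which also justifies differentiating under the integral.

We replace $\xi_3$ by $T=\bar u\xi_1+u\xi_2+\xi_3$. Then $b=\bar u\zeta_1+u\zeta_2+\zeta_3+Te$ no longer depends on $\xi_1$ or $\xi_2$, while $d$ becomes $d+(\xi_1-\xi_2)e$. Introduce the symmetric bilinear form

$$
\{A,B\}=\frac{(A\cdot b)(k\cdot B)+(B\cdot b)(k\cdot A)-(A\cdot B)(k\cdot b)}{b^2}, \tag{16}
$$

so that the last term of Eq. (13) contributes $u\bar u\{d,d\}$ to the exponent.

After the shift, the full exponent is the quadratic polynomial $\xi^{\rm T}\mathsf H\xi+\mathsf r^{\rm T}\xi+\Phi$ in $\xi=(\xi_1,\xi_2)^{\rm T}$. With $v=(\bar u,u)^{\rm T}$ and $v'=(1,-1)^{\rm T}$, its coefficients are

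$$
\begin{aligned}
\mathsf H&=\operatorname{diag}(\tau_1^{-2},\tau_2^{-2})+\tau_3^{-2}\,vv^{\rm T}+u\bar u\{e,e\}\,v'v'^{\rm T},\\
\mathsf r&=(\omega_1-u\omega,\ \omega_2-\bar u\omega)^{\rm T}-(\omega_3+2T\tau_3^{-2})\,v+2u\bar u\{d,e\}\,v',\\
\Phi&=T^2/\tau_3^2+\omega_3T-k\cdot(u\zeta_1+\bar u\zeta_2)+u\bar u\{d,d\}.
\end{aligned}\tag{17}
$$

The quantity $\{e,e\}=\lambda^\dagger\hat b^{-1}\lambda$ has positive real part, so $\operatorname{Re}\mathsf H$ is positive definite. The integral over $\xi_1$ and $\xi_2$ along vertical lines is then a convergent Gaussian integral, and we obtain

$$
\boxed{\,J_{12}^{\,3}=\frac{F_1F_2F_3^*}{32\pi^{7/2}\tau_1\tau_2\tau_3}\int_0^1du\int_{2\eta-i\infty}^{2\eta+i\infty}\frac{dT}{i}\ \hat j\,
\frac{\exp\big(\Phi-\tfrac14\mathsf r^{\rm T}\mathsf H^{-1}\mathsf r\big)}{b^2\sqrt{\det\mathsf H}}.\,} \tag{18}
$$

The square root is the principal one, since $\operatorname{Re}\det\mathsf H>0$.

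Neither Eq. (14) nor Eq. (18) assumes a resonance between the carrier waves or a common focus. Pointing errors, detuning, delays and focal displacements all enter exactly through $\zeta_l$, $\omega_l$ and $\hat j$.

### D. Total yield

For Poisson spectra the signal momentum can be integrated out as well. We substitute $k=p_1+p_2-p_3$ in $j$, so that $\hat{\mathcal D}$ is independent of $k$. Primes will refer to a second copy of Eq. (12), with parameters $\zeta_l'$ and integration variable $u'$.

For future timelike $\operatorname{Re}\zeta$ we have $\int d\Gamma_k\,e^{-k\cdot\zeta}=1/(4\pi^2\zeta^2)$. Therefore

$$
\int d\Gamma_k\,I(k;\zeta)\,I(k;\zeta')=\frac1{4096\pi^8}\int_0^1\!\!\int_0^1\frac{du\,du'}{Q},\qquad
Q=b^2\,b'^2\,(\zeta_s+\zeta_s')^2. \tag{19}
$$

Each factor of $Q$ is the determinant of a matrix with positive Hermitian part. Hence $Q$ has no zeros on the unit square.

Moreover, $Q$ is a polynomial of degree at most two in each of $u$ and $u'$. Expanding the square shows that it suffices to check this for $b^2$, $b^2\zeta_s$ and $b^2\zeta_s^2$. For $b^2$ it is evident. In $b^2\zeta_s$ the cubic terms cancel, because $b=\zeta_1+\zeta_3-ud$.

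The quantity $b^2\zeta_s^2$ is the determinant of the $4\times4$ form in Eq. (11). In the variables $(\lambda_1,\lambda_2)$ we have $\mu=\sqrt{\bar u}\lambda_1-\sqrt u\lambda_2$, so this determinant is

$$
\zeta_1^2\zeta_2^2\,\det\big[1+\hat\zeta_3(\bar u\hat\zeta_1^{-1}+u\hat\zeta_2^{-1})\big],
$$

which is quadratic in $u$.

We can thus write $Q=Q_0\bar u'^2+2Q_1u'\bar u'+Q_2u'^2$ and integrate over $u'$. With the quartic polynomial $D(u)=Q_1^2-Q_0Q_2$, the result is

$$
\boxed{\,N_s=-\frac1{8192\pi^8}\int_0^1du\ \hat{\mathcal D}\cdot\hat{\mathcal D}'\left[\frac1{\sqrt D}\ln\frac{Q_1+\sqrt D}{Q_1-\sqrt D}\right]_{\zeta'=\zeta^*}.\,} \tag{20}
$$

Here $\hat{\mathcal D}'$ acts on $\zeta'$ and has complex-conjugated coefficients. The bracket equals $2\int_0^1du'/Q$, which fixes its branch and its value at $D=0$. Interference between channels is obtained by using the operator and parameters of the other channel in the primed copy.

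## IV. Results

We now take Gaussian spectra and an ideal collision. This means that $x_l=0$ and that $k_s=k_1+k_2-k_3$ is future null, where $k_l=\omega_l(1,\mathbf n_l)$ and $k_s=\omega_s(1,\mathbf n_s)$. We assume that the three directions are not collinear and that the vertex on the carrier waves does not vanish for both signal polarizations.

All waists are scaled as $1/\Delta$ and all durations as $1/a$, at fixed frequencies.

### A. Paraxial limit and its accuracy

By Eq. (8), $N_s$ is an integral over the 13-dimensional set $p_1+p_2-p_3=p_1'+p_2'-p_3'=k$. The integrand is a polynomial times $e^{-\Psi}$, where $\Psi$ is the sum over the six laser momenta of

$$
\tfrac14\tau_l^2(p^0-\omega_l)^2+R_l\,(p^0-\mathbf p\cdot\mathbf n_l)\ \ge0 .
$$

The function $\Psi$ vanishes only at the carrier momenta. There the set is smooth and the Hessian of $\Psi$ is positive. At fixed $a/\Delta$ we have $\Psi\propto\Delta^{-2}$. Applying Laplace's method to this integral and to the pulse energies gives

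$$
N_s=N^{(0)}\big[1+c\,\Delta^2+O(\Delta^4)\big]. \tag{21}
$$

In particular, the longitudinal fields are of order $\Delta$ but produce no term of that order in the yield.

The leading term is obtained by replacing the light cones with their tangent planes. The product of the three envelopes is then $e^{-G(x)}$, with

$$
G(x)=\sum_l\left[\frac{(t-\mathbf n_l\cdot\mathbf r)^2}{\tau_l^2}+\frac{|\mathbf n_l\times\mathbf r|^2}{w_l^2}\right].
$$

The peak fields satisfy $E_{0l}^2=4P_l/(\pi w_l^2)$. Writing $\delta(2k_s\cdot k)$ as a Fourier integral, we find

$$
\begin{aligned}
N^{(0)}&=\frac{\omega_s}{128}\sum_h|\mathcal M_h^{(0)}|^2\prod_lE_{0l}^2\int d\ell\,d^4x\ e^{-G(x)-G(x+\ell k_s/\omega_s)}\\
&=\frac{\omega_s\sum_h|\mathcal M_h^{(0)}|^2}{4\sqrt{2\pi\,G(k_s/\omega_s)\det G}}\ \prod_l\frac{P_l}{w_l^2}.
\end{aligned}\tag{22}
$$

Here $\mathcal M_h^{(0)}$ is the vertex (3) on unit carrier waves, with signal helicity $h$. Equation (22) is the formula of Ref. [12] in a different form.

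### B. First nonparaxial correction

For noncollinear pulses, five independent frequencies can serve as local coordinates on the set described above. Their deviations from the carrier values are of order $a$, and only even powers of these deviations survive the Gaussian average. Hence $c$ differs from its monochromatic value by $O(a^2/\Delta^2)$. For pulses longer than their waists it is enough to calculate $c$ with monochromatic beams.

Attach a right-handed frame $(\hat{\boldsymbol\theta},\hat{\boldsymbol\varphi},\mathbf n)$ to each beam and to the signal. Define

$$
\boldsymbol\epsilon_\pm=\frac{\hat{\boldsymbol\theta}\pm i\hat{\boldsymbol\varphi}}{\sqrt2},\qquad
\mathbf e_\pm(t)=\boldsymbol\epsilon_\pm-\sqrt2\,t\,\mathbf n-t^2\boldsymbol\epsilon_\mp .
$$

For beam $l$, let $\rho_{l\pm}=(\hat{\boldsymbol\theta}_l\pm i\hat{\boldsymbol\varphi}_l)\cdot\mathbf r/w_l$, $\rho_l=|\rho_{l\pm}|$ and $Z_l=\mathbf n_l\cdot\mathbf r/w_l$. Appendix A shows that, through second order, a beam of helicity $\pm$ and power $P_l$ is

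$$
\mathbf E_l^{(+)}=\tfrac12E_{0l}\,e^{-ik_l\cdot x-\rho_l^2+U_l}\,\mathbf e_\pm(t_{l\pm}),\qquad \mathbf H_l^{(+)}=\mp i\mathbf E_l^{(+)}, \tag{23}
$$

where

$$
\begin{aligned}
U_l&=2i\Delta_lZ_l(\rho_l^2-1)+\Delta_l^2\big(4Z_l^2\rho_l^2-2Z_l^2+4\rho_l^2-\rho_l^4-\tfrac32\big),\\
t_{l\pm}&=i\Delta_l\rho_{l\pm}(1-2i\Delta_lZ_l).
\end{aligned}\tag{24}
$$

Other polarizations are superpositions of the two helicities.

A signal photon with transverse momentum $\mathbf q=q_1\hat{\boldsymbol\theta}_s+q_2\hat{\boldsymbol\varphi}_s$ has longitudinal momentum $\omega_s-q^2/2\omega_s+\dots$ Its polarization is $\mathbf e_\pm(t)/(1+|t|^2)$, where $t\simeq q_\pm/2\omega_s$ and $q_\pm=q_1\pm iq_2$. The squared normalization factor, $1-q^2/2\omega_s^2$, cancels the factor $1+q^2/2\omega_s^2$ in the solid angle.

The two remaining integrations are Gaussian averages. Put

$$
C^{-1}=2\sum_l\frac{1-\mathbf n_l\mathbf n_l^{\rm T}}{w_l^2}.
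$$

Let $\langle\cdot\rangle$ denote the average over $\mathbf r$ with covariance $C$ and mean $-iC\mathbf q$. Let $\mathbb E$ denote the average over $\mathbf q\perp\mathbf n_s$ with weight $e^{-\mathbf q\cdot C\mathbf q}$. Then

$$
\frac{N_s}{N^{(0)}}=\frac{\sum_h\mathbb E\,|\langle e^U\mathcal M_h\rangle|^2}{\sum_h|\mathcal M^{(0)}_h|^2}+O(\Delta^4+a^2),\qquad
U=U_1+U_2+U_3^*+\frac{iq^2\,\mathbf n_s\cdot\mathbf r}{2\omega_s}. \tag{25}
$$

The vertex $\mathcal M_h$ is evaluated on the vectors $\mathbf e_\pm(t)$, conjugated for the third beam and the signal. The numerator is to be expanded through second order in $\Delta$, so it consists of Gaussian moments of polynomials. Equation (25) applies to any noncollinear scheme, any waists and any polarizations.

If all three helicities are positive, Eq. (3) gives

$$
\mathcal M_+=88\kappa\,(\mathbf e_1\cdot\mathbf e_2)(\mathbf e_3\cdot\mathbf e_s)^*,\qquad \mathcal M_-=0 .
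$$

We write $e^U\mathcal M_+/\mathcal M_+^{(0)}=\exp(\Delta V_1+\Delta^2V_2+\dots)$. The cumulant expansion of Eq. (25) then yields

$$
c=\mathbb E\Big[\,2\operatorname{Re}\langle V_2\rangle+\operatorname{Re}\big(\langle V_1^2\rangle-\langle V_1\rangle^2\big)+2\big(\operatorname{Re}\langle V_1\rangle\big)^2\Big]. \tag{26}
$$

### C. Dependence on the planarity of the scheme

Consider the family studied in detail in Ref. [12]. Its frequencies are $(\omega_1,\omega_2,\omega_3,\omega_s)=(2,2,1,3)\,\omega_0$, and its directions are

$$
\mathbf n_l=(\beta\cos\varphi_l,\ \beta\sin\varphi_l,\ \gamma),\qquad \gamma=\sqrt{1-\beta^2},\qquad
(\varphi_1,\varphi_2,\varphi_3,\varphi_s)=\big(\tfrac{2\pi}3,\tfrac{4\pi}3,0,\pi\big).
$$

The pulses share a waist $w$ and a duration $\tau$, and we set $\Delta=1/(\omega_0w)$ and $a=1/(\omega_0\tau)$. We take identical circular polarizations, found to be optimal in Ref. [12], for which $|\mathcal M_+^{(0)}|=66\kappa\beta^4$.

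Equation (22) and the moments calculated in Appendix B give

$$
N_s=\frac{(66\kappa)^2\omega_0^2P_1P_2P_3\,\beta^6\Delta^5\,\big[1+c(\beta)\Delta^2+O(\Delta^4+a^2)\big]}
{6\sqrt{3\pi}\;a\,[\beta^2a^2+(2-\beta^2)\Delta^2]\sqrt{3\beta^2a^2+(4-3\beta^2)\Delta^2}}, \tag{27}
$$

$$
\boxed{\,c(\beta)=\frac{5376-16448\beta^2+12324\beta^4+6204\beta^6-12615\beta^8+5958\beta^{10}-945\beta^{12}}{48\beta^2(2-\beta^2)^2(4-3\beta^2)^3}.\,} \tag{28}
$$

Without the square bracket in the numerator, Eq. (27) agrees exactly with the corresponding expression of Ref. [12], including its normalization.

**Table I.** First correction to the yield. The last column refers to a waist of one fundamental wavelength, $\Delta=1/2\pi$.

| Scheme | $\beta^2$ | $c$ | $c\Delta^2$ |
|---|---|---|---|
| Orthogonal beams [5] | $2/3$ | $-9/64$ | $-0.36\%$ |
| No. 7 of Ref. [12] | $4/5$ | $-44215/55296$ | $-2.0\%$ |
| Planar | $1$ | $-73/24$ | $-7.7\%$ |

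Table I shows that the accuracy of the paraxial formula depends strongly on the geometry. For orthogonal beams the separate corrections almost cancel. For the planar scheme, which has the largest yield in this family, the coefficient is more than twenty times larger.

For nearly parallel beams $c\simeq7/(16\beta^2)$. The expansion then requires $\Delta\ll\beta$, whereas Eq. (18) remains valid.

### D. Comparison with earlier work

Reference [7] evaluates the space-time integral for paraxial beams of infinite Rayleigh length, and Ref. [12] also integrates over the signal momentum. These results correspond to the leading term of Eq. (21).

The numerical error estimate of 4% in Ref. [12] was made within the paraxial model. Equation (28) also accounts for the longitudinal fields, the nonparaxial change of the beam profile, and the corrected relation between power and peak field. Table II in Appendix B shows that such terms cannot be neglected in comparison with diffraction.

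The numerical methods of Refs. [10,11] handle more general pulse shapes than Eq. (5), but propagate the fields and Fourier transform the source on a space-time grid. Equations (14) and (18) replace both steps by one or two quadratures and can serve as benchmarks for such codes.

The pulse model [14–16] and the parametrization (10) [17] are not new. Scattering amplitudes between complex-source states have also been studied in twistor theory for conformally invariant interactions [18]. To our knowledge, Eqs. (14), (18), (20), (25) and (28) have not been obtained before.

## V. Conclusion

We have calculated the signal of stimulated photon-photon scattering for exact Maxwell pulses, without restriction on focusing, duration or alignment. The calculation rests on two facts. At a fixed center-of-mass scattering angle the phase-space integral is Gaussian in a spinor. For Gaussian spectra, two of the three additional spectral integrals are Gaussian too. The formula of Berezin and Fedotov is the leading term of the weak-focusing expansion, and we have supplied the next term for long pulses.

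The results have three limitations. For Gaussian spectra, the exact total yield still requires integrating the square of Eq. (18) over the signal momentum. Equation (20) avoids this, but the order of its differential operator grows with the number of optical cycles. Finally, Eq. (27) is asymptotic, and we have not bounded the constant in its remainder. Like any correction of order $\Delta^2$, the coefficient (28) refers to a definite beam profile and definition of the waist, here those of Eq. (5).

## Appendix A: Expansion of the pulse model

Consider positive helicity and $p^0=\omega_l$, and drop the index $l$. Let $(\theta,\phi)$ be the angles of $\mathbf p$ in the frame of the beam. Equation (6) gives

$$
\mathbf e=\cos^4(\theta/2)\,\mathbf e_+(t),\qquad t=e^{i\phi}\tan(\theta/2),\qquad |\mathbf e|^2=\cos^4(\theta/2),\qquad \mathbf h=-i\mathbf e .
$$

With $\mathbf K=w\mathbf p_\perp$ we have $\sin\theta=\Delta K$ and $t=\Delta K_+/2+O(\Delta^3)$. The measure satisfies

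$$
\cos^4(\theta/2)\,d\Omega=\Delta^2d^2K\,[1+O(\Delta^4)].
$$

Through second order, the envelope is therefore proportional to

$$
\int\frac{d^2K}{4\pi}\,e^{i\mathbf K\cdot\boldsymbol\rho-\varkappa K^2/4}\Big(1-\frac{\Delta^2K^4}{16}\Big)\mathbf e_+\Big(\frac{\Delta K_+}2\Big),\qquad \varkappa=1+2i\Delta Z .
$$

The Gaussian alone integrates to $e^{-\rho^2/\varkappa}/\varkappa$. Powers of $K_+$ become powers of $2i\rho_+/\varkappa$. To the required order, $K^4/16$ becomes $2-4\rho^2+\rho^4$.

The power is proportional to $\int d^2K\,e^{-K^2/2}(1-\Delta^2K^4/8)\propto1-\Delta^2$. At fixed power the field thus acquires the factor $1+\Delta^2/2$. Expanding the logarithm of the scalar factor gives Eq. (24). Negative helicity follows by reflection.

## Appendix B: Gaussian moments for the standard schemes

Set $w=1$ and abbreviate

$$
B=\beta^2,\qquad g=\gamma/\beta,\qquad D_1=2-B,\qquad D_2=4-3B .
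$$

We use the spherical unit vectors $\hat{\boldsymbol\theta}_l$ and $\hat{\boldsymbol\varphi}_l$ of each direction. Then $C=\operatorname{diag}(C_x,C_x,C_z)$, with $C_x=1/(3D_1)$ and $C_z=1/(6B)$. The variables $q_1$ and $q_2$ are independent, with variances $3D_1/D_2$ and $3D_1/2$. The mean position is

$$
\langle\mathbf r\rangle=i\,(C_x\gamma q_1,\ C_xq_2,\ C_z\beta q_1).
$$

For two directions with azimuths $\varphi$ and $\varphi+2\chi$, direct multiplication gives

$$
\mathbf e_+(t)\cdot\mathbf e_+'(t')=B\sin^2\!\chi\,\big(1+\Lambda t+\Lambda^*t'-tt'\big)^2,\qquad \Lambda=\frac{\gamma+i\cot\chi}{\beta}.
$$

For pulses 1 and 2 we have $\Lambda=g+i/(\sqrt3\beta)$, and $\Lambda$ below denotes this value. For pulse 3 and the signal the coefficient is $g$.

We insert Eq. (24) with $\Delta_{1,2}=\Delta/2$ and $\Delta_3=\Delta$, and use $\Lambda\rho_{1+}+\Lambda^*\rho_{2+}=\beta x-2\gamma z$. This gives

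$$
V_1=i\,\mathcal U-2gy+\tfrac13gq_-,
$$

$$
\mathcal U=\frac{6B-2}{\beta}x-\frac{3\beta D_2}{4}x(x^2+y^2)+3\beta(2-3B)xz^2+\frac92B\gamma z(x^2-y^2)+\frac{(\gamma z-\beta x)q^2}{6}.
$$

At second order $V_2=V_2^{\rm env}+V_2^{\rm pol}-9/4$, where

$$
V_2^{\rm env}=\sum_l\frac{\omega_0^2}{\omega_l^2}\big(4Z_l^2\rho_l^2-2Z_l^2+4\rho_l^2-\rho_l^4\big),
$$

$$
\begin{aligned}
V_2^{\rm pol}={}&\Lambda\rho_{1+}Z_1+\Lambda^*\rho_{2+}Z_2+\tfrac12\rho_{1+}\rho_{2+}+\big(\gamma z-\tfrac12\beta x\big)^2\\
&+4g\rho_{3-}Z_3+\tfrac i3\rho_{3-}q_--g^2\big(\tfrac16q_--i\rho_{3-}\big)^2 .
\end{aligned}
$$

**Average of $V_2$.** After both averages, $\mathbf r$ has zero mean and covariance

$$
\Sigma=\frac C2+\frac{\mathbf n_s\mathbf n_s^{\rm T}}{6BD_2}.
$$

Put $T_n=\operatorname{tr}\Sigma^n$ and $S_n=\mathbf n_l\cdot\Sigma^n\mathbf n_l$. By Wick's theorem, the $l$th bracket in $V_2^{\rm env}$ averages to

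$$
4T_1-6S_1-T_1^2-2T_2+6S_1T_1+12S_2-15S_1^2 .
$$

Using also $\mathbb E\langle\rho_{3-}q_-\rangle=-iD_1/D_2$, we find

$$
\mathbb E\langle V_2^{\rm pol}\rangle=\frac{-128+664B-746B^2+227B^3+6B^4}{48BD_1D_2}.
$$

The first term of Eq. (26) is therefore

$$
\frac{-3840+11648B-7072B^2-9204B^3+11708B^4-3645B^5+144B^6}{192BD_1^2D_2^2}. \tag{B1}
$$

**Terms containing $V_1$.** Let $\tilde V=\exp(\tfrac12\nabla\cdot C\nabla)V_1$, and define $\tilde{\mathcal U}$ in the same way. This operation only changes the coefficient $(6B-2)/\beta$ to $(-4+12B-3B^2)/(2\beta D_1)$. Evaluating $\tilde V$ at $\langle\mathbf r\rangle$ gives

$$
\operatorname{Re}\langle V_1\rangle=gq_1\left[\frac{12-20B+5B^2}{6D_1^2}+\frac{B(1-B)}{18D_1^3}q_1^2-\frac{8-10B+8B^2-3B^3}{36D_1^3}q_2^2\right].
$$

By Wick's theorem, $\langle V_1^2\rangle-\langle V_1\rangle^2=X_1+X_2+X_3$. Here $X_n$ is $1/n!$ times the contraction of two $n$th derivatives of $\tilde V$ with $n$ matrices $C$, taken at $\langle\mathbf r\rangle$.

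The first of these is

$$
\operatorname{Re}X_1=-C_x(\tilde{\mathcal U}_x^2+\tilde{\mathcal U}_y^2-4g^2)-C_z\,\tilde{\mathcal U}_z^2,
$$

with

$$
\begin{aligned}
\beta\,\tilde{\mathcal U}_x&=\frac{-4+12B-3B^2}{2D_1}-\Big[\frac{B^2(1-B)}{4D_1^2}+\frac{D_1}{12}\Big]q_1^2+\frac{B(D_2-2D_1^2)}{12D_1^2}q_2^2,\\
\tilde{\mathcal U}_y&=\frac{\beta\gamma(5-3B)}{3D_1^2}\,q_1q_2,\\
\tilde{\mathcal U}_z&=\frac{\gamma}{6D_1^2}\big[(2B-1)(4-B)\,q_1^2+(4-B+B^2)\,q_2^2\big].
\end{aligned}
$$

The second and third derivatives give

$$
\begin{aligned}
\mathbb EX_2&=\frac{B(1-B)(17-24B+9B^2)}{3D_1^3D_2}+\frac{BD_2^2}{24D_1^3}+\frac{(1-B)(2-3B)^2}{6BD_1D_2}+\frac{(4-5B)^2}{6BD_1^2D_2}+\frac{3B(1-B)}{4D_1^2},\\
X_3&=-\frac{BD_2^2}{6D_1^3}-\frac{(2-3B)^2}{6BD_1}-\frac{3B(1-B)}{2D_1^2}.
\end{aligned}
$$

After averaging over $\mathbf q$, the last two terms of Eq. (26) add up to

$$
\frac{36864-123904B+112528B^2+40416B^3-124904B^4+73536B^5-15291B^6+432B^7}{192BD_1^2D_2^3}. \tag{B2}
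$$

The sum of Eqs. (B1) and (B2) is Eq. (28). Table II lists the separate terms.

**Table II.** Contributions to $c$, rounded to four decimals.

| Term | $B=2/3$ | $B=4/5$ | $B=1$ |
|---|---|---|---|
| Normalization to the power | $-4.5$ | $-4.5$ | $-4.5$ |
| $2\mathbb E\langle V_2^{\rm env}\rangle$ | $3.1823$ | $3.0804$ | $2.1823$ |
| $2\mathbb E\langle V_2^{\rm pol}\rangle$ | $1.2083$ | $1.2056$ | $0.9583$ |
| $2\mathbb E(\operatorname{Re}\langle V_1\rangle)^2$ | $0.0373$ | $0.0545$ | $0$ |
| $\mathbb E\operatorname{Re}X_1$ | $0.0564$ | $-0.4530$ | $-1.5573$ |
| $\mathbb EX_2+X_3$ | $-0.1250$ | $-0.1871$ | $-0.1250$ |
| $c$ | $-0.1406$ | $-0.7996$ | $-3.0417$ |
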